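\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb,stmaryrd}
\usepackage[left=1in,right=1in,top=1in,bottom=1in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ns}[1]{\norm{#1}^2}
\newcommand{\br}[1]{\langle#1\rangle}
\newcommand{\ipp}[2]{(\!(#1,#2)\!)}
\newcommand{\jump}[1]{\llbracket#1\rrbracket}
\DeclareMathOperator{\diverge}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\def\ls{\lesssim}
\def\dt{\partial_t}
\def\p{\partial}
\def\nab{\nabla}
\def\ep{\varepsilon}
\def\V{{}_0H^1}
\def\Vd{({}_0H^1)^\ast}
\def\cA{\mathcal{A}}
\def\cN{\mathcal{N}}
\def\cH{\mathcal{H}}
\def\cP{\mathcal{P}}
\def\E{\mathcal{E}}
\def\D{\mathcal{D}}
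\def\EEE{\mathcal{E}_0^\sigma}
\def\bS{\mathbb{S}}
\def\bM{\mathbb{M}}
\def\Ef{\mathfrak{E}}
\def\Df{\mathfrak{D}}
\def\Ff{\mathfrak{F}}
\def\If{\mathfrak{I}}
\def\Xf{\mathfrak{X}}
\def\Yf{\mathfrak{Y}}

\title[Compressible viscous surface-internal waves]{The compressible viscous surface-internal wave problem: a short proof of local well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study two horizontal layers of viscous, compressible, barotropic fluid under gravity, with a rigid floor, a free interface, and a free upper surface. Jang, Tice, and Wang showed that this problem is locally well-posed in Sobolev spaces of high order, on a time interval that does not shrink as the surface tension vanishes. We give a short proof of their theorem, with all of its estimates. The proof is a single contraction in Lagrangian coordinates, in which the mean curvature is a separate unknown. It rests on an elementary energy estimate in the flat slab. All nonnegative surface tension coefficients are treated at once, including the case in which exactly one of the two vanishes.
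\end{abstract}

\maketitle

\section{Introduction}

\subsection{Formulation in Eulerian coordinates}

We follow the setting and notation of Jang, Tice, and Wang \cite{JTW}. Let $\mathrm{T}^2=(\mathbb{R}/2\pi L_1\mathbb{Z})\times(\mathbb{R}/2\pi L_2\mathbb{Z})$ and $\ell,b>0$. Two fluids occupy the subsets
\begin{equation}\label{domains}
\Omega_+(t)=\{\eta_-<y_3<\ell+\eta_+\},\qquad \Omega_-(t)=\{-b<y_3<\eta_-\}
\end{equation}
of $\mathrm{T}^2\times\mathbb{R}$, where $\eta_\pm=\eta_\pm(y_1,y_2,t)$ are unknown. The top of $\Omega_\pm(t)$ is called $\Gamma_\pm(t)$, and the floor is $\Sigma_b=\{y_3=-b\}$. Each fluid has a smooth, positive, strictly increasing pressure law $P_\pm$ and viscosities $\mu_\pm>0$, $\mu'_\pm\ge0$. The surface $\Gamma_\pm(t)$ has surface tension coefficient $\sigma_\pm\ge0$. We usually drop the subscripts $\pm$.

We write $(\nab u)_{ij}=\p_ju_i$, mark horizontal operators with an asterisk, and set
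\begin{equation}\label{SNH}
\bS(B)=\mu\Big(B+B^T-\frac23(\tr B)I\Big)+\mu'(\tr B)I,\qquad \cN=(-\nab_\ast\eta,1),\qquad \cH=\diverge_\ast\frac{\nab_\ast\eta}{\abs{\cN}} .
\end{equation}
The density $\tilde\rho$ and velocity $\tilde u$ obey
\begin{equation}\label{euler}
\begin{cases}
\dt\tilde\rho+\diverge(\tilde\rho\tilde u)=0&\text{in }\Omega_\pm(t)\\
\tilde\rho(\dt\tilde u+\tilde u\cdot\nab\tilde u)=\diverge\big(\bS(\nab\tilde u)-P(\tilde\rho)I\big)-g\tilde\rho e_3&\text{in }\Omega_\pm(t)\\
\dt\eta=\tilde u\cdot\cN,\quad \jump{P(\tilde\rho)I-\bS(\nab\tilde u)}\cN=\sigma\cH\cN&\text{on }\Gamma_\pm(t)\\
\jump{\tilde u}=0\text{ on }\Gamma_-(t),\quad\tilde u=0\text{ on }\Sigma_b .
\end{cases}
\end{equation}
Here $g>0$, and $\jump{\cdot}$ is the value above a surface minus the value below it. Above $\Gamma_+(t)$ the tensor $PI-\bS$ is understood to be $p_{atm}I$, for a constant $p_{atm}>0$.

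\subsection{Equilibria}

A state of rest with $\eta=0$ has density $\bar\rho=\bar\rho_\pm(x_3)$ and pressure $\bar P=P(\bar\rho)$, where
\begin{equation}\label{steady}
\p_3\bar P=-g\bar\rho,\qquad \bar P_+(\ell)=p_{atm},\qquad\bar P_+(0)=\bar P_-(0).
\end{equation}
As in \cite{JTW}, we assume that such a state exists, with $\bar\rho_+$ and $\bar\rho_-$ smooth and positive on $[0,\ell]$ and $[-b,0]$. We extend $\bar\rho_\pm$ to functions in $C_c^\infty(\mathbb{R})$.

\subsection{Reformulation in flattened coordinates}

Let $\Omega_+=\{0<x_3<\ell\}$ and $\Omega_-=\{-b<x_3<0\}$, and let $\Sigma_+=\{x_3=\ell\}$ and $\Sigma_-=\{x_3=0\}$ be their tops. Put $\Omega=\Omega_+\cup\Omega_-$ and $\Sigma=\Sigma_+\cup\Sigma_-$, and view $\eta$ as a function on $\Sigma$. With $\cP$ the Poisson extension of Appendix \ref{app_poisson}, set
\begin{equation}\label{flatten}
\theta=\cP\eta,\qquad\Theta=x+\theta e_3,\qquad J=\det\nab\Theta=1+\p_3\theta,\qquad\cA=(\nab\Theta)^{-T}.
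\end{equation}
When $J>0$, the map $\Theta$ sends $\Omega_\pm$ diffeomorphically onto $\Omega_\pm(t)$. This kind of flattening goes back to Beale \cite{Beale}. We extend $\cN$ and $\cH$ to $\Omega$ by writing $\theta$ for $\eta$ in \eqref{SNH}, so that $\cN=J\cA e_3$.

In the new coordinates $\p/\p y_i$ becomes $\cA_{ij}\p_j$. This defines $\nab_\cA$, $\diverge_\cA$, and $\bS_\cA u=\bS(\nab u\,\cA^T)$. The material derivative becomes
\begin{equation}\label{Dt}
D_t=\dt+z\cdot\nab,\qquad z=(\nab\Theta)^{-1}(u-\dt\Theta)=\big(u_1,\,u_2,\,(u\cdot\cN-\dt\theta)/J\big).
\end{equation}
Thus $\rho=\tilde\rho\circ\Theta$ and $u=\tilde u\circ\Theta$ satisfy
\begin{equation}\label{geometric}
\begin{cases}
D_t\rho+\rho\diverge_\cA u=0&\text{in }\Omega\\
\rho D_tu=\diverge_\cA\big(\bS_\cA u-P(\rho)I\big)-g\rho e_3&\text{in }\Omega\\
\dt\eta=u\cdot\cN&\text{on }\Sigma\\
\jump{P(\rho)I-\bS_\cA u}\cN=\sigma\cH\cN&\text{on }\Sigma\\
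\jump{u}=0\text{ on }\Sigma_-,\quad u=0\text{ on }\Sigma_b .
\end{cases}
\end{equation}
A solution always means a classical solution with $\rho>0$ and $J>0$ up to the boundary.

\subsection{Perturbation equations}

The unknowns of \cite{JTW} are $(u,q,\eta)$, where
\begin{equation}\label{q_def}
q=\rho-\bar\rho-\p_3\bar\rho\,\theta .
\end{equation}
The system studied there is \eqref{geometric} after this substitution. We will only need the shape of its three evolution equations:
\begin{equation}\label{evolution}
\begin{gathered}
\dt\eta=u\cdot\cN,\qquad\dt q=\Psi_1(x,Y),\qquad\dt u=\Psi_2(x,Y)\nab^2u+\Psi_3(x,Y),\\
Y=(u,\nab u,q,\nab q,\theta,\nab\theta,\nab^2\theta,\dt\theta).
\end{gathered}
\end{equation}
The $\Psi_i$ are smooth where $\rho,J>0$, and $\Psi_1(x,0)=0$, $\Psi_3(x,0)=0$ by \eqref{steady}.

\section{Main results and discussion}

\subsection{Previous work}

The theorem below is due to Jang, Tice, and Wang \cite[Theorem 2.1]{JTW}. It is the starting point of their work on stability and on Rayleigh--Taylor instability \cite{JTW2,JTW3}, and theirs is the only proof of it that we know. That proof stays in flattened coordinates and builds on the incompressible theory of Guo and Tice \cite{GT} and Tan and Wang \cite{TW}. It solves a Lam\'e system with time-dependent coefficients, adds an artificial viscosity to the kinematic condition, and solves the regularized problem by contraction. It then removes the artificial viscosity by a priori estimates and continuation arguments. The result is coupled to a transport equation for the density in a further iteration, which is bounded in one norm and contracts in a weaker one. The case $\sigma_\pm=0$ uses a different scheme.

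The Lagrangian approach to viscous capillary flow is older. It was developed by Solonnikov \cite{Sol} for an incompressible fluid, by Solonnikov and Tani \cite{ST} for a compressible one, and by Denisova \cite{Den} for two compressible fluids, under restrictions on the viscosities. These works use fractional space-time norms and explicit solutions of model problems. For the $L_p$--$L_q$ theory see Kubo, Shibata, and Soga \cite{KSS} and Zhang \cite{Zhang}. For a compressible layer without surface tension see Gui and Zhang \cite{GZ}. The closest work in method is that of Coutand and Shkoller \cite{CS}, who treat Solonnikov's linear problem by Galerkin approximation and energy estimates. Their result concerns one incompressible fluid, $H^2$ data, and a fixed $\sigma>0$.

We take two ideas from this literature. The first is that Lagrangian coordinates eliminate the density. The second is Solonnikov's: keep the leading part of the curvature in the linear problem, and measure the remainder through its time derivative. Our Galerkin step is the flat case of the one in \cite{CS}, and the powers of $\sigma$ in our norms are those of \cite{TW,JTW}. What we add is a way to run this argument at high regularity and uniformly in $\sigma\ge0$ with very little computation, and to recover from it all the estimates in flattened coordinates.

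\subsection{Local existence}

The functionals $\EEE$, $\E$, and $\D$ below are defined in Appendix \ref{app_energy}.

\begin{thm}\label{main}
Let $N\ge3$ be an integer, $\sigma_\pm\ge0$, and $0<\rho_\ast\le\rho^\ast<\infty$. There are a universal $\delta>0$ and a universal polynomial $Q$ with $Q(0)=0$ for which the following holds. Let $(u_0,q_0,\eta_0)$ satisfy $\EEE<\infty$, the compatibility conditions of Appendix \ref{app_ccs}, and
\begin{equation}\label{hyp}
\rho_\ast\le\rho_0:=\bar\rho+q_0+\p_3\bar\rho\,\theta_0\le\rho^\ast,\qquad\ns{\eta_0}_{4N-1/2}\le\delta/2 .
\end{equation}
Then there is $T_{loc}\in(0,1]$, depending only on $\EEE$ and universal constants, such that for $0<T\le T_{loc}$ the problem \eqref{geometric} has a solution $(u,q,\eta)$ on $[0,T]$ that achieves the initial data and obeys
\begin{equation}\label{main_est}
\sup_{0\le t\le T}\E(t)+\int_0^T\D(t)\,dt\le Q(\EEE).
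\end{equation}
It is the only solution with these data for which $\sup_{[0,T]}\E<\infty$. For each $t\in[0,T]$,
\begin{equation}\label{main_small}
\tfrac12\rho_\ast\le\rho\le\tfrac32\rho^\ast,\qquad\ns{\eta(t)}_{4N-1/2}\le\delta,
\end{equation}
and $\Theta(\cdot,t)$ is a $C^{4N-2}$ diffeomorphism.
\end{thm}

\begin{remark}
In \cite{JTW} it is assumed that $\sigma_\pm$ are both positive or both zero. The mixed case is left aside there because of the difficulty of approximating compatible data. We never approximate $\sigma$, so this case needs no extra work.
\end{remark}

No result of \cite{JTW} is used in the proof. Beyond textbook material we quote only a Korn inequality (Appendix \ref{app_korn}). Here is an outline, with $k=4N$.

\medskip\noindent{\bf The curvature as an unknown}

In Lagrangian coordinates the problem is one equation for the displacement $\xi$, whose velocity is $v=\dt\xi$. To get $v\in L^2H^{k+1}$ we need the boundary stress in $L^2H^{k-1/2}$. The curvature computed from $\xi\in H^{k+1}$ lies only in $H^{k-3/2}$, so a naive iteration loses a derivative. We therefore iterate on pairs $(\xi,h)$, where $h$ has its own evolution equation and equals the curvature only at the fixed point.

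\medskip\noindent{\bf The linear problem}

The linearization for $(\xi,h)$ is posed in the flat slab, and its only variable coefficient is the density in front of $\dt v$. If that term is moved to the right side, then one energy estimate recovers the missing derivative of $\sigma h$, uniformly in $\sigma$ (Lemma \ref{static}). Applying this estimate to each temporal derivative in turn gives the whole linear theory (Theorem \ref{linear_thm}).

\medskip\noindent{\bf The contraction}

Each nonlinear term is a top order quantity with a small coefficient, plus a term that is bounded in time. One estimate covers them all (Lemma \ref{forcing}). There are no transport terms, so the iteration contracts in the full norm (Theorem \ref{fixed}).

\medskip\noindent{\bf Return to flattened coordinates}

We carry only spatial norms back to flattened coordinates (Section \ref{sec_lwp}). The temporal derivatives are then read off from the equations (Section \ref{sec_time}).

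\subsection{Definitions and terminology}

Unless stated otherwise, $m=2N$, $k=2m$, and $0<T\le1$. Repeated indices are summed.

\medskip\noindent{\bf Universal constants and polynomials}

A constant is universal if it depends only on $N$, $\Omega$, $g$, $\mu$, $\mu'$, $P$, $\bar\rho$, $\rho_\ast$, $\rho^\ast$, the choice of $\cP$, and an upper bound for $\sigma_\pm$. In particular it is independent of $T$ and does not degenerate as $\sigma_\pm\to0$. The letters $C$ and $Q$ denote a universal constant and a polynomial with nonnegative universal coefficients. Both may change from line to line. We put $M=\sqrt{\EEE}$ and write
\[
A\ls B\ \text{ if }A\le CB,\qquad A\preceq B\ \text{ if }A\le Q(M)B .
\]
Since $M\le1+M^2$, the estimate \eqref{main_est} follows once its left side is $\preceq M^2$.

\medskip\noindent{\bf Norms}

We write $\norm{\cdot}_s$ for the norm of $H^s(\Omega)=H^s(\Omega_+)\times H^s(\Omega_-)$ or of $H^s(\Sigma)$, according to where the function is defined. On $\Sigma$ we take $\norm{h}_s=\norm{\Lambda^sh}_{L^2}$, where $\Lambda=(1-\Delta_\ast)^{1/2}$, and $\sigma h$ means $(\sigma_+h_+,\sigma_-h_-)$. The $L^2$ pairings are $(\cdot,\cdot)$ and $(\cdot,\cdot)_\Sigma$, and $L^p_TH^s=L^p(0,T;H^s)$. Pointwise bounds on matrices refer to the operator norm. If a function jumps across $\Sigma_-$, its trace there is taken from below. Finally,
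\[
\V=\{w\in H^1(\Omega;\mathbb{R}^3)\mid\jump{w}=0\text{ on }\Sigma_-,\ w=0\text{ on }\Sigma_b\}.
\]

\medskip\noindent{\bf Derivatives}

At a fixed time we use the parabolic norms
\[
\abs{\phi}_s^2=\sum_{0\le2j\le s}\ns{\dt^j\phi}_{s-2j},
\]
and we write $\abs{\phi}_{s,n}$ when the sum is restricted to $j\le n$. A \emph{jet of order $s$} is a list of functions $\phi_j\in H^{s-2j}$, $0\le 2j\le s$, which stand for $\dt^j\phi$ at one time. The operator $\dt$ shifts the list, and products and smooth functions of jets are defined by the Leibniz and chain rules. Thus $\abs{\cdot}_s$ is a norm on jets.

\medskip\noindent{\bf Nonlinearities}

A function $\Psi(x,Y)$ is \emph{admissible} if it is smooth on $\overline{\Omega_\pm}\times\mathbb{R}^d$ and each of its derivatives grows at most polynomially in $Y$. Our nonlinearities fail to be admissible only through their dependence on the density and on $\nab\theta$ or $\nab\xi$. We will estimate them only where the density lies in $[\rho_\ast/2,3\rho^\ast/2]$ and $\abs{\nab\theta},\abs{\nab\xi}\le1/4$. We cut them off away from these values and the equilibrium values, and so regard them as admissible. Lemma \ref{products} then applies to them, and we often use it without comment.

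\section{The two-phase Lam\'e problem with surface tension}\label{sec_linear}

In this section $k=2m$ is any even integer with $k\ge6$. Let $\varrho\in H^k(\Omega)$ be independent of time, with $\rho_\ast/2\le\varrho\le2\rho^\ast$. A forcing is a quadruple $\Ff=(G,f,\gamma,r)$ of functions on $\Omega\times(0,T)$, consisting of a matrix, two vectors, and a scalar. We set
\[
\ipp{v}{w}=\int_\Omega\bS(\nab v):\nab w,\qquad\br{\Ff,w}=(G,\nab w)+(f,w)+(\gamma,w)_\Sigma .
\]
We seek $U=(\xi,h)$, with $\xi$ a vector field on $\Omega$ and $h$ a function on $\Sigma$, such that $v=\dt\xi$ takes values in $\V$ and
\begin{equation}\label{linear}
\begin{cases}
(\varrho\dt v,w)+\ipp{v}{w}=(\sigma h,w_3)_\Sigma+\br{\Ff,w}&\text{for all }w\in\V\\
\dt h+\Lambda^2v_3=r&\text{on }\Sigma .
\end{cases}
\end{equation}
Let $\Pi_n$ be the projection onto horizontal frequencies of size at most $n$. The space $\mathcal{V}=\bigcup_n\Pi_n(\V)$ is dense in $\V$.

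\subsection{The quasi-static problem}

We first drop the inertial term.

\begin{lem}\label{static}
Let $s\ge2$ be an integer. Suppose that $v\in L^2(0,T;\V)$ and $h\in H^1(0,T;H^{-3/2}(\Sigma))$ satisfy
\[
\ipp{v}{w}=(\sigma h,w_3)_\Sigma+\br{\Ff,w}\ \text{ for all }w\in\mathcal{V},\qquad\dt h+\Lambda^2v_3=r\ \text{ on }\Sigma .
\]
Put $K=\norm{G}_s+\norm{f}_{s-1}+\norm{\gamma}_s+\norm{r}_{s-1}$. Then
\begin{equation}\label{static_est}
\sup_{[0,T]}\ns{\sqrt\sigma h}_{s-1}+\int_0^T\Big(\ns{v}_{s+1}+\ns{\sigma h}_{s-1/2}+\ns{\dt h}_{s-3/2}\Big)dt\ls\ns{\sqrt\sigma h(0)}_{s-1}+\int_0^TK^2dt .
\end{equation}
In particular, the left side is finite whenever the right side is.
\end{lem}

\begin{proof}
Let $\tilde v,\tilde h,\tilde r$ be the images of $v,h,r$ under $\Pi_n\Lambda^s$. We test with $\Pi_n\Lambda^sw$ and use the trace theorem to get
\begin{equation}\label{st_1}
\big|\ipp{\tilde v}{w}-(\sigma\tilde h,w_3)_\Sigma\big|\ls K\norm{w}_1\ \text{ for all }w\in\V,\qquad\norm{\tilde r}_{H^{-3/2}(\Sigma)}\ls K .
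\end{equation}
The choice $w=(\cP\phi)e_3$, with $\phi\in H^{1/2}(\Sigma)$ arbitrary, shows that
\begin{equation}\label{st_2}
\norm{\sigma\tilde h}_{-1/2}\ls\norm{\tilde v}_1+K .
\end{equation}
Next take $w=\tilde v$. Since $\tilde v_3=\Lambda^{-2}(\tilde r-\dt\tilde h)$ on $\Sigma$, we find
\[
\frac12\frac{d}{dt}\ns{\sqrt\sigma\tilde h}_{-1}+\ipp{\tilde v}{\tilde v}\ls K\norm{\tilde v}_1+K\norm{\sigma\tilde h}_{-1/2}\ls K\norm{\tilde v}_1+K^2 .
\]
We absorb $\norm{\tilde v}_1$ by Korn's inequality (Proposition \ref{korn}), integrate in time, use \eqref{st_2}, and let $n\to\infty$. This bounds $\sqrt\sigma h$ and $\sigma h$ as claimed, and it bounds $\Lambda^sv$ in $L^2_TH^1$. The bound for $\dt h=r-\Lambda^2v_3$ follows by taking traces.

We now control the derivatives of $v$ of order at most $s+1$ that contain at most one $\p_3$. In $\Omega_\pm$ we have $-\diverge\bS(\nab v)=f-\diverge G$ in the sense of distributions. The coefficient of $\p_3^2v$ in $\diverge\bS(\nab v)$ is the invertible matrix $\operatorname{diag}(\mu,\mu,\frac43\mu+\mu')$. Hence $\p_3^2v$ is a linear combination of the components of $f$, $\nab G$, and $\nab_\ast\nab v$. Induction on the number of vertical derivatives completes the bound for $\norm{v}_{s+1}$.
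\end{proof}

\subsection{Solutions of high regularity}

Let $\Xf$ be the Banach space of pairs $U=(\xi,h)$, subject to no boundary conditions, with norm $\norm{U}_\Xf=\norm{\Ef[U]}_{L^\infty(0,T)}+\norm{\Df[U]}_{L^2(0,T)}$, where
\begin{equation}\label{X_def}
\begin{split}
\Ef[U]&=\norm{\xi}_{k+1}+\abs{v}_k+\abs{h}_{k-3/2}+\norm{\sqrt\sigma h}_{k-1},\\
\Df[U]&=\abs{v}_{k+1}+\abs{\dt h}_{k-3/2}+\norm{\sigma h}_{k-1/2}.
\end{split}
\end{equation}
The forcing is measured by
\begin{equation}\label{Y_def}
\ns{\Ff}_\Yf=\int_0^T\Big(\abs{G}_k^2+\abs{f}_k^2+\ns{\gamma}_k+\abs{\dt\gamma}_{k-1}^2+\abs{r}_{k-1}^2\Big)dt .
\end{equation}
The data are functions $\xi^{(0)}$, $v^{(0)},\dots,v^{(m)}$, and $h^{(0)},\dots,h^{(m-1)}$, measured by
\begin{equation}\label{I_def}
\If=\norm{\xi^{(0)}}_{k+1}+\sum_{j=0}^m\norm{v^{(j)}}_{k-2j}+\norm{h^{(0)}}_{k-3/2}+\norm{\sqrt\sigma h^{(0)}}_{k-1}+\sum_{j=1}^{m-1}\norm{h^{(j)}}_{k-2j-1/2}.
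\end{equation}
We say that $U\in\Xf$ \emph{achieves the data} if $\xi(0)=\xi^{(0)}$ and $\dt^j(v,h)(0)=(v^{(j)},h^{(j)})$ for $j<m$. The data are \emph{compatible} with $\Ff$ if, for all $w\in\V$,
\begin{equation}\label{linear_ccs}
\begin{cases}
v^{(j)}\in\V,\quad(\varrho v^{(j+1)},w)+\ipp{v^{(j)}}{w}=(\sigma h^{(j)},w_3)_\Sigma+\br{\dt^j\Ff(0),w}&\text{for }j\le m-1\\
h^{(j+1)}+\Lambda^2v^{(j)}_3=\dt^jr(0)\ \text{ on }\Sigma&\text{for }j\le m-2 .
\end{cases}
\end{equation}

\begin{thm}\label{linear_thm}
There are universal constants $c_0,C_0>0$ with the following property. Suppose that $\sqrt T\norm{\varrho}_k\le c_0$, that $\If+\norm{\Ff}_\Yf<\infty$, and that the data are compatible with $\Ff$. Then \eqref{linear} has a unique solution $U\in\Xf$ achieving the data, and
\begin{equation}\label{linear_est}
\norm{U}_\Xf\le C_0\big(\If+\norm{\Ff}_\Yf\big).
\end{equation}
\end{thm}

\begin{proof}
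Write $Z=\If+\norm{\Ff}_\Yf$.

\smallskip
Step 1 -- A weak solution

We first construct $y=\dt^{m-1}v$. Formally differentiating the first equation in \eqref{linear} $m$ times and eliminating $\dt^mh$ leads to the damped wave equation
\begin{equation}\label{wave}
\frac{d}{dt}(\varrho\dt y,w)+\ipp{\dt y}{w}+(\sigma\Lambda y_3,\Lambda w_3)_\Sigma=\br{\dt^m\Ff,w}+(\sigma\dt^{m-1}r,w_3)_\Sigma,
\end{equation}
with $y(0)=v^{(m-1)}$ and $\dt y(0)=v^{(m)}$. The right side has norm $\ls Z$ in $L^2(0,T;\Vd)$.

We apply the Galerkin method in $W=\{w\in\V\mid w_3\in H^1(\Sigma)\}$. This space contains $\mathcal{V}$ and $v^{(m-1)}$ and is dense in $L^2$. We choose approximate initial values converging to $v^{(m-1)}$ in $W$ and to $v^{(m)}$ in $L^2$. Testing the approximate equation with $\dt y$ turns its left side into
\[
\frac12\frac{d}{dt}\Big(\ns{\sqrt\varrho\,\dt y}_0+\ns{\sqrt\sigma y_3}_{H^1(\Sigma)}\Big)+\ipp{\dt y}{\dt y}.
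\]
By Korn's inequality the approximations are bounded. A weak limit $y$ solves \eqref{wave} for $w\in\mathcal{V}$, takes the initial values (weakly, in the case of $\dt y$), and satisfies
\begin{equation}\label{top}
\norm{\dt y}_{L^\infty_TH^0}+\norm{\dt y}_{L^2_TH^1}\ls Z .
\end{equation}

Define $v\in H^m(0,T;\V)$ by $\dt^{m-1}v=y$ and $\dt^jv(0)=v^{(j)}$ for $j<m-1$. Put
\[
\xi=\xi^{(0)}+\int_0^tv,\qquad h=h^{(0)}+\int_0^t(r-\Lambda^2v_3)\in H^m(0,T;H^{-3/2}(\Sigma)).
\]
By \eqref{linear_ccs}, $\dt^jh(0)=h^{(j)}$ for $j<m$. For $w\in\mathcal{V}$, the difference of the two sides of the first equation in \eqref{linear} lies in $H^m(0,T)$. Its $m$th derivative is zero by \eqref{wave}, and its lower derivatives vanish at $t=0$ by \eqref{linear_ccs}. So \eqref{linear} holds for $w\in\mathcal{V}$.

\smallskip
Step 2 -- Regularity

For $j=m-1,\dots,0$ in turn, we apply Lemma \ref{static} to $(\dt^jv,\dt^jh)$. We take $s=k-2j$ and the forcing $(\dt^jG,\ \dt^jf-\varrho\dt^{j+1}v,\ \dt^j\gamma,\ \dt^jr)$. By \eqref{prod_d}, the result is
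\begin{multline*}
\norm{\sqrt\sigma\dt^jh}_{L^\infty_TH^{s-1}}+\norm{\dt^jv}_{L^2_TH^{s+1}}+\norm{\sigma\dt^jh}_{L^2_TH^{s-1/2}}+\norm{\dt^{j+1}h}_{L^2_TH^{s-3/2}}\\
\ls Z+\norm{\dt^{j+1}v}_{L^2_TH^{s-1}}+\norm{\varrho}_k\norm{\dt^{j+1}v}_{L^2_TH^{s-2}} .
\end{multline*}
The middle term on the right was bounded at the previous stage, or by \eqref{top} if $j=m-1$. Hence all these norms are finite, and
\[
\norm{\Df[U]}_{L^2(0,T)}\ls Z+\norm{\varrho}_k\sum_{j=1}^m\norm{\dt^jv}_{L^2_TH^{k-2j}} .
\]
The same bound holds for $\norm{\Ef[U]}_{L^\infty(0,T)}$. Indeed, $\sqrt\sigma h$ was just estimated and $\dt^mv$ is covered by \eqref{top}. Lemma \ref{interp} handles $\dt^jv$ for $j<m$, and integration in time handles $\norm{\xi}_{k+1}$ and $\abs{h}_{k-3/2}$. Thus $U\in\Xf$ and
\[
\norm{U}_\Xf\ls Z+\sqrt T\norm{\varrho}_k\norm{U}_\Xf .
\]
This gives \eqref{linear_est} if $c_0$ is small. By density, \eqref{linear} holds for all $w\in\V$.

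\smallskip
Step 3 -- Uniqueness

For the difference of two solutions, the choice $w=v$ shows that $\ns{\sqrt\varrho\,v}_0+\ns{\sqrt\sigma h}_{-1}$ does not increase. Hence $v=0$, and then $\xi=0$ and $h=0$.
\end{proof}

\section{Estimates of temporal derivatives}\label{sec_time}

We return to $k=4N$ and show that for \eqref{geometric} the spatial norms control the temporal ones. The first lemma will be used both for the data and for the solution.

\begin{lem}\label{time_1}
Let $(u,q,\eta)$ be a solution of \eqref{evolution} on $[0,T]$, or the jets at $t=0$ defined in Appendix \ref{app_ccs}. Suppose that
\begin{equation}\label{spatial}
\abs{\nab\theta}\le\tfrac14,\qquad\tfrac12\rho_\ast\le\rho\le\tfrac32\rho^\ast,\qquad\norm{u}_k+\norm{q}_k+\norm{\eta}_{k+1/2}\preceq M .
\end{equation}
Then
\begin{equation}\label{t_01}
\abs{u}_k+\abs{q}_k+\abs{\theta}_{k+1}+\abs{Y}_{k-1}+\abs{\dt q}_{k-1}\preceq M,\qquad\abs{u}_{k+1}\preceq M+\norm{u}_{k+1}.
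\end{equation}
\end{lem}

\begin{proof}
We show by induction on $n\le m$ that the temporal derivatives of order at most $n$ exist and satisfy
\[
\abs{u}_{k,n}+\abs{q}_{k,n}+\abs{\theta}_{k+1,n}\preceq M,\qquad\abs{u}_{k+1,n}\preceq M+\norm{u}_{k+1}.
\]
For $n=0$ this is \eqref{spatial}. Assume it for some $n<m$. Since $k-1$ is odd, \eqref{poisson_par} and the first equation in \eqref{evolution} give $\abs{\dt\theta}_{k-1,n}\ls\abs{u\cdot\cN}_{k-1,n}\preceq M$. Hence $\abs{Y}_{k-1,n}\preceq M$. The other two equations and Lemma \ref{products} then give
\[
\abs{\dt q}_{k-1,n}+\abs{\dt u}_{k-2,n}\preceq M,\qquad\abs{\dt u}_{k-1,n}\preceq M+\abs{u}_{k+1,n}.
\]
As $\abs{\phi}_{s,n+1}\le\norm{\phi}_s+\abs{\dt\phi}_{s-2,n}$, the claim holds for $n+1$. The bounds for $Y$ and $\dt q$ are those found at the stage $n=m-1$.
\end{proof}

\begin{prop}\label{time_2}
Let $(u,q,\eta)$ solve \eqref{geometric} on $[0,T]$ and equal $(u_0,q_0,\eta_0)$ at $t=0$. Suppose that \eqref{spatial} holds and that $\norm{u}_{L^2_TH^{k+1}}\preceq M$. Then every term on the left of \eqref{main_est}, except perhaps the two that contain $\sigma$, is $\preceq M^2$. Moreover, the solution achieves the initial data in the sense of Appendix \ref{app_ccs}.
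\end{prop}

\begin{proof}
Let $d(t)=M+\norm{u(t)}_{k+1}$, so that $\norm{d}_{L^2(0,T)}\preceq M$. From \eqref{t_01}, the kinematic condition, and Appendix \ref{app_poisson} we obtain, in this order,
\begin{equation}\label{t_1}
\abs{\nab\dt\theta}_{k-1}\ls\abs{\dt\eta}_{k-1/2}\ls\abs{u\cdot\cN}_k\preceq M,\qquad
\abs{\dt^2\theta}_{k-1}\ls\abs{\dt^2\eta}_{k-3/2}\ls\abs{\dt(u\cdot\cN)}_{k-1}\preceq d .
\end{equation}
Together with \eqref{t_01} this gives $\abs{\dt Y}_{k-2}\preceq d$. Hence
\begin{equation}\label{t_2}
\abs{\dt[\Psi(x,Y)]}_{k-2}\preceq d\quad\text{for each fixed admissible }\Psi,
\end{equation}
and in particular $\abs{\dt^2q}_{k-2}\preceq d$. By \eqref{ED_short}, only $\rho J\dt^{m+1}u$ remains.

We multiply the momentum equation by $Jw$, with $w\in\V$, and integrate by parts. Using \eqref{steady} and the Piola identity $\p_j(J\cA_{ij})=0$, we get
\begin{multline*}
(\rho J\dt u,w)=-\big((\bS_\cA u-(P(\rho)-\bar P)I)J\cA,\nab w\big)\\
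+\big(g\bar\rho\cN-g\rho Je_3-\rho Jz\cdot\nab u,w\big)+(\sigma\cH\cN,w)_\Sigma .
\end{multline*}
Apply $\dt^m$. By \eqref{t_2}, the first two terms on the right contribute $\preceq d\norm{w}_1$. For the third, observe that
\[
\cH=\diverge_\ast\frac{\nab_\ast\theta}{\abs{\cN}},\qquad-\cH\,\p_i\theta=\p_i\abs{\cN}-\diverge_\ast\frac{\p_i\theta\,\nab_\ast\theta}{\abs{\cN}}\quad(i=1,2).
\]
So $\cH\cN=\diverge_\ast\Psi(\nab_\ast\theta)$ for an admissible $\Psi$, and by \eqref{t_1}
\[
\norm{\dt^m(\cH\cN)}_{H^{-1/2}(\Sigma)}\ls\norm{\dt^m\Psi(\nab_\ast\theta)}_1\le\abs{\dt\Psi(\nab_\ast\theta)}_{k-1}\preceq M .
\]
Finally, $\dt^m(\rho J\dt u)-\rho J\dt^{m+1}u$ is a combination of the products $\dt^i(\rho J)\dt^{m+1-i}u$ with $1\le i\le m$. By \eqref{t_01}, each has one factor $\preceq M$ in $H^2$ and the other $\preceq M$ in $H^0$. Thus $\norm{\rho J\dt^{m+1}u}_{\Vd}\preceq d$.

By the bounds on their time derivatives, $Y$ is continuous in time for $\abs{\cdot}_{k-2}$, and $u\cdot\cN$ is continuous for $\abs{\cdot}_{k-1}$. By Lemma \ref{interp}, $\nab^2u$ is continuous for $\abs{\cdot}_{k-2}$. So \eqref{evolution} and its first $m-1$ temporal derivatives hold at $t=0$. These are the relations that define the data in Appendix \ref{app_ccs}.
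\end{proof}

\section{The Lagrangian problem}\label{sec_lag}

\subsection{Reformulation in Lagrangian coordinates}\label{sec_change}

For the moment let $\eta$ be any regular function with $J>0$, and let $z$ be any regular vector field with
\begin{equation}\label{tangent}
z_3=0\text{ on }\Sigma\cup\Sigma_b,\qquad\jump{z}=0\text{ on }\Sigma_- .
\end{equation}
Write $D_t=\dt+z\cdot\nab$. The flow $\Phi$ of $z$, with $\Phi(x,0)=x$, preserves $\Omega_\pm$, $\Sigma_\pm$, and $\Sigma_b$. Set
\[
\phi^\sharp=\phi\circ\Phi,\qquad X=\Theta^\sharp=x+\xi,\qquad F=\nab X,\qquad\nu=(\cof F)e_3=\p_1X\times\p_2X,
\]
where $\cof F=(\det F)F^{-T}$. Twice the mean curvature of the parametrized surfaces $X(\cdot,\cdot,x_3)$ is
\begin{equation}\label{H_def}
H[\xi]=\sum_{i,j=1}^2\mathsf{g}^{ij}\,\p_i\p_j\xi\cdot\frac{\nu}{\abs{\nu}},\qquad(\mathsf{g}^{ij})=(\p_iX\cdot\p_jX)_{i,j\le2}^{-1}.
\end{equation}
The operation $\sharp$ commutes with products, smooth functions, traces, and jumps. By the chain rule, and because $X$ and $\Theta$ parametrize the same free surfaces,
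\begin{equation}\label{rules}
\dt\phi^\sharp=(D_t\phi)^\sharp,\quad(\nab_\cA\phi)^\sharp=F^{-T}\nab\phi^\sharp\ \text{ in }\Omega;\qquad\nu=\nu_3\cN^\sharp,\quad\cH^\sharp=H[\xi]\ \text{ on }\Sigma,
\end{equation}
with $\nu_3>0$ on $\Sigma$.

Now suppose that $(u,\eta)$ satisfy the third and fifth lines of \eqref{geometric}, and let $z$ be given by \eqref{Dt}. Then \eqref{tangent} holds. Since $D_t\Theta=u$, we have $v:=\dt\xi=u^\sharp\in\V$ and $\dt\det F=(\diverge_\cA u)^\sharp\det F$. The continuity equation is therefore equivalent to
\begin{equation}\label{mass}
\rho^\sharp\det F=\varrho:=\rho_0J|_{t=0}.
\end{equation}
Define
\[
\bM=\Big(\bS(\nab v\,F^{-1})-\big(P(\varrho/\det F)-\bar P\big)I\Big)\cof F,
\]
with $\bM=0$ above $\Sigma_+$. The rows of $\cof F$ are divergence free, so \eqref{steady} gives $\diverge(\bar P\cof F)=-g\bar\rho\nu$. We apply $\sharp$ to the second and fourth lines of \eqref{geometric} and multiply them by $\det F$ and $\nu_3$, respectively. Given \eqref{mass}, they are equivalent to
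\begin{equation}\label{lagrange}
\begin{cases}
\varrho\dt v=\diverge\bM+g(\bar\rho\nu-\varrho e_3)&\text{in }\Omega\\
-\jump{\bM}e_3=\sigma H[\xi]\nu&\text{on }\Sigma .
\end{cases}
\end{equation}
We must solve \eqref{lagrange} with $v\in\V$, $\xi(0)=\theta_0e_3$, and $v(0)=u_0$.

\subsection{Estimates of the forcing terms}

For an arbitrary $U=(\xi,h)\in\Xf$, define $\Ff[U]=(G,f,\gamma,r)$ by
\begin{equation}\label{F_def}
\begin{aligned}
G&=\bS(\nab v)-\bM,&\qquad f&=g(\bar\rho\nu-\varrho e_3),\\
\gamma&=(\nu-e_3)\,\cP(\sigma h),&r&=\dt\big(H[\xi]-\Delta_\ast\xi_3\big)+v_3 .
\end{aligned}
\end{equation}
With this forcing, the second equation in \eqref{linear} reads $\dt h=\dt H[\xi]$. The first is the weak form of \eqref{lagrange} with $h$ in place of $H[\xi]$. So, provided that $h=H[\xi]$ at $t=0$, the pair $U$ solves \eqref{linear} with forcing $\Ff[U]$ if and only if $h=H[\xi]$ on $\Sigma$ and $\xi$ solves \eqref{lagrange} with $v\in\V$.

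\begin{lem}\label{forcing}
Let $k\ge6$ be even and $0<\ep\le1$. Suppose that $U,U'\in\Xf$ satisfy $\xi(0)=\xi'(0)$ and
\[
\norm{U}_\Xf,\ \norm{U'}_\Xf,\ \norm{\varrho-\bar\rho}_k\le R,\qquad\norm{\xi}_{L^\infty_TH^4},\ \norm{\xi'}_{L^\infty_TH^4}\le\ep .
\]
Then, with $\lambda=C_1\ep+\sqrt T\,Q(R)$ for a universal constant $C_1$,
\begin{equation}\label{forcing_est}
\norm{\Ff[U]}_\Yf\le\lambda R,\qquad\norm{\Ff[U]-\Ff[U']}_\Yf\le\lambda\norm{U-U'}_\Xf .
\end{equation}
\end{lem}

\begin{proof}
Let $c$ and $\Psi$ denote admissible functions, varying from place to place, with $c(0)=0$ and $\Psi(x,0)=0$. We have $\nu-e_3=c(\nab\xi)$ and $H[\xi]-\Delta_\ast\xi_3=c(\nab\xi)\nab^2\xi$. It follows that each of the five quantities in \eqref{Y_def} has the form
\[
c(\nab\xi)A+\Psi(x,B),
\]
with the following entries.
\[
\begin{array}{c|c|c|c}
\text{quantity}&\text{norm}&A&B\\ \hline
G&\abs{\cdot}_k&\nab v&\nab\xi,\ \varrho-\bar\rho\\
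f&\abs{\cdot}_k&0&\nab\xi,\ \varrho-\bar\rho\\
\gamma&\abs{\cdot}_{k,0}&\cP(\sigma h)&0\\
\dt\gamma&\abs{\cdot}_{k-1}&\cP(\sigma\dt h)&\nab\xi,\ \nab v,\ \cP(\sigma h)\\
r&\abs{\cdot}_{k-1}&\nab^2v&\nab\xi,\ \nab^2\xi,\ v,\ \nab v
\end{array}
\]
Fix a row and let $s\ge5$ be the order of its norm. In the third row all the norms below are purely spatial. By \eqref{X_def} and Appendix \ref{app_poisson},
\[
\abs{A}_s\ls\Df[U],\qquad\abs{A}_{s-2}+\abs{\nab\xi}_s+\abs{B}_s\ls\Ef[U]+\norm{\varrho-\bar\rho}_k .
\]
The same bounds hold for differences, without the term $\varrho-\bar\rho$. By \eqref{prod_c} we also have
\[
\norm{c(\nab\xi)}_3\ls\ep,\qquad\norm{c(\nab\xi)-c(\nab\xi')}_3\ls\norm{\xi-\xi'}_4\le T\norm{U-U'}_\Xf .
\]
Let primes mark quantities computed from $U'$, and write $cA-c'A'=c(A-A')+(c-c')A'$. Then \eqref{prod_b} and \eqref{prod_c} give
\begin{align*}
\abs{cA+\Psi}_s&\ls\ep\,\Df[U]+Q(R)R,\\
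\abs{cA+\Psi-c'A'-\Psi'}_s&\ls\ep\,\Df[U-U']+\big(T\,\Df[U']+Q(R)\big)\norm{U-U'}_\Xf .
\end{align*}
Taking norms in $L^2(0,T)$ proves \eqref{forcing_est}.
\end{proof}

We now fix the small constants. Choose a universal $\ep\in(0,1]$ such that $C_0C_1\ep\le1/4$ for both $k=4N$ and $k=6$, and such that
\begin{equation}\label{eps}
\norm{\xi}_4\le\ep\quad\text{implies}\quad\abs{\nab\xi}\le\tfrac14\ \text{ and }\ \abs{\det(I+\nab\xi)-1}\le\tfrac15 .
\end{equation}
Then choose a universal $\delta\in(0,1]$ such that
\begin{equation}\label{delta}
\ns{\eta}_{4N-1/2}\le\delta\quad\text{implies}\quad\norm{\cP\eta}_4\le\ep/4 .
\end{equation}
We will decrease $\delta$ once more in Section \ref{sec_lwp}. By \eqref{hyp}, we have $\frac45\rho_\ast\le\varrho\le\frac65\rho^\ast$, and so
\begin{equation}\label{density}
\tfrac12\rho_\ast\le\varrho/\det F\le\tfrac32\rho^\ast\quad\text{whenever }\norm{\xi}_4\le\ep .
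\end{equation}
In particular, the cutoffs in the nonlinearities have no effect when $\norm{\xi}_4\le\ep$.

\subsection{Data: construction and estimates}

From now on we assume the hypotheses of Theorem \ref{main}, and $k=4N$. We check that the compatibility conditions survive the change of coordinates.

\begin{prop}\label{data}
There are data for \eqref{linear} with $\xi^{(0)}=\theta_0e_3$, $v^{(0)}=u_0$, $h^{(0)}=H[\xi^{(0)}]$, and $\If\preceq M$, which are compatible with $\Ff[U]$ for every $U\in\Xf$ that achieves them.
\end{prop}

\begin{proof}
By Lemma \ref{time_1}, the data determine jets $u,\rho$ of order $k$ and a jet $\theta$ of order $k+1$. Formula \eqref{Dt} then gives a jet $z$ of order $k-1$, and $\abs{u}_k+\abs{z}_{k-1}\preceq M$. By Appendix \ref{app_ccs}, these jets satisfy every line of \eqref{geometric}, together with its first $m-1$ temporal derivatives. In particular, each entry of $z$ satisfies \eqref{tangent}.

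For a jet $\phi$ of order $s\le k+1$, \emph{define} $\phi^\sharp$ to be the jet with entries $(D_t^j\phi)|_{t=0}$. By \eqref{prod_a}, $\abs{D_t\phi}_{s-2}\ls(1+\abs{z}_{k-1})\abs{\phi}_s$ for $s\ge2$. Hence $\abs{\phi^\sharp}_s\preceq\abs{\phi}_s$, and $\phi^\sharp$ depends continuously on $(\phi,z)$.

We claim that \eqref{rules}, and the commutation properties stated before it, hold for jets. Here the two identities in $\Omega$ are identities of jets of orders $s-2$ and $s-1$, and the statements on the boundary concern traces of jets of order $k-1$. None of these rules uses a relation between $\phi$, $\eta$, and $z$, so we may approximate the three independently. Suppose first that all entries are smooth on $\overline{\Omega_\pm}$ or $\Sigma$, and replace the jets by their Taylor polynomials in $t$. Then $\phi^\sharp$ is the jet of $\phi\circ\Phi$, and the rules hold. Piecewise smooth fields satisfying \eqref{tangent} are dense among the $H^j(\Omega)$ fields satisfying it, for each $j\ge1$: approximate on $\Omega_\pm$ and subtract an extension of the unwanted traces. The claim follows by continuity.

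The derivation of \eqref{mass} and \eqref{lagrange} used only these rules and polynomial identities. Therefore the jets $\xi=\Theta^\sharp-x$ and $v=\dt\xi=u^\sharp$ satisfy \eqref{lagrange} and the condition $v\in\V$, together with their first $m-1$ temporal derivatives. Let $v^{(j)}$ be the entries of $v$, and let $h^{(j)}$ be the traces on $\Sigma$ of the entries of $H[\xi]$. Integration by parts gives \eqref{linear_ccs}, with the forcing \eqref{F_def} computed from these jets. The values of the forcing that occur in \eqref{linear_ccs} involve only $\xi^{(0)}$ and $v^{(j)},h^{(j)}$ for $j<m$. They are thus the same for every $U$ that achieves the data.

It remains to bound $\If$. We have $\norm{\xi^{(0)}}_{k+1}+\abs{v}_k\preceq M$. Hence $\norm{H[\xi^{(0)}]}_{k-1}+\abs{\dt H[\xi]}_{k-2}\preceq M$, and taking traces bounds all the terms in \eqref{I_def} that do not contain $\sigma$. Finally, $h^{(0)}=\Delta_\ast\eta_0+c(\nab_\ast\theta_0):\nab_\ast^2\eta_0$ with $c$ admissible, so \eqref{prod_e} gives $\norm{\sqrt\sigma h^{(0)}}_{k-1}\preceq\norm{\sqrt\sigma\nab_\ast\eta_0}_k\le M$.
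\end{proof}

\subsection{Fixed point}

\begin{thm}\label{fixed}
There is $T_1=T_1(M)>0$ such that for $T\le T_1$ the problem \eqref{lagrange} has a solution with $v\in\V$, $\xi(0)=\theta_0e_3$, and $v(0)=u_0$. With $h=H[\xi]|_\Sigma$, it satisfies
\begin{equation}\label{fixed_est}
\norm{(\xi,h)}_\Xf\preceq M,\qquad\norm{\xi}_{L^\infty_TH^4}\le\ep/2 .
\end{equation}
\end{thm}

\begin{proof}
Take the data of Proposition \ref{data}. Lemma \ref{extension} gives $U^0\in\Xf$ that achieves them, with $\norm{U^0}_\Xf\ls\If$. Also $\norm{\varrho-\bar\rho}_k\preceq M$ by \eqref{hyp} and \eqref{mass}. We can therefore choose $R=MQ(M)$ with
\[
2C_0\If+\norm{U^0}_\Xf+\norm{\varrho-\bar\rho}_k\le R .
\]
The set $\mathfrak{B}$ of all $U\in\Xf$ that achieve the data and satisfy $\norm{U}_\Xf\le R$ is closed and nonempty. Choose $T_1\le1$ so that for $T\le T_1$
\[
TR\le\ep/4,\qquad\sqrt T\,(R+\norm{\bar\rho}_k)\le c_0,\qquad C_0\lambda\le1/2,
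\]
with $\lambda$ from Lemma \ref{forcing}. Every $U\in\mathfrak{B}$ then has $\norm{\xi}_4\le\norm{\theta_0}_4+TR\le\ep/2$.

For $U\in\mathfrak{B}$, let $\mathcal{M}U$ be the solution of \eqref{linear} with forcing $\Ff[U]$ given by Theorem \ref{linear_thm}. For $U,U'\in\mathfrak{B}$, the difference $\mathcal{M}U-\mathcal{M}U'$ solves \eqref{linear} with zero data and the compatible forcing $\Ff[U]-\Ff[U']$. So \eqref{linear_est} and \eqref{forcing_est} yield
\[
\norm{\mathcal{M}U}_\Xf\le C_0\If+C_0\lambda R\le R,\qquad\norm{\mathcal{M}U-\mathcal{M}U'}_\Xf\le\tfrac12\norm{U-U'}_\Xf .
\]
Thus $\mathcal{M}$ has a fixed point in $\mathfrak{B}$. It solves \eqref{lagrange} by the observation after \eqref{F_def}.
\end{proof}

\section{Local well-posedness of \eqref{geometric}}\label{sec_lwp}

\begin{proof}[Proof of Theorem \ref{main}]
Let $U=(\xi,h)$ be given by Theorem \ref{fixed}, and put $X=x+\xi$.

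\smallskip
Step 1 -- The free surfaces

Since $\xi\in\V$, it is Lipschitz on the whole slab, with constant $1/4$ by \eqref{eps}. Let $X_\ast=(X_1,X_2,x_3)$. On each horizontal plane this map is the identity plus a contraction, so it is a bijection of $\overline{\Omega_\pm}$. The function $\zeta=\xi_3\circ X_\ast^{-1}$ vanishes on $\Sigma_b$ and has Lipschitz constant at most $1/3$. Hence $X\circ X_\ast^{-1}=x+\zeta e_3$ is increasing along vertical lines. It follows that $X$ maps $\Omega_\pm$ onto the domains \eqref{domains} determined by
\[
\eta:=\zeta|_\Sigma .
\]
Clearly $\eta(0)=\eta_0$. Differentiating $\eta\circ X_\ast=\xi_3$ in time gives
\begin{equation}\label{kin}
\dt\eta=(v\circ X_\ast^{-1})\cdot\cN\quad\text{on }\Sigma .
\end{equation}
By Lemma \ref{compose}, \eqref{fixed_est}, and \eqref{prod_e}, we have $\norm{\eta}_{k+1/2}+\norm{\dt\eta}_{k-1/2}\preceq M$. Thus
\[
\norm{\eta(t)}_{k-1/2}\le\sqrt{\delta/2}+TMQ(M)\le\sqrt\delta
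\]
for $T\le T_{loc}$, with a suitable $T_{loc}=T_{loc}(M)\le T_1$. By \eqref{eps} and \eqref{delta}, $\theta=\cP\eta$ satisfies $\abs{\nab\theta}\le1/4$. It lies in $H^{k+1}\subset C^{k-1}$ on the whole slab, so $\Theta$ is a $C^{4N-2}$ diffeomorphism. Like $X$, it maps $\Omega_\pm$ onto $\Omega_\pm(t)$.

\smallskip
Step 2 -- The velocity and the density

Put
\[
\Phi=\Theta^{-1}\circ X,\qquad u=v\circ\Phi^{-1},\qquad\rho=(\varrho/\det F)\circ\Phi^{-1}.
\]
These functions are $C^1$ on $\overline{\Omega_\pm}\times[0,T]$, and $\nab^2u$ is continuous there. We have $\Phi(x,0)=x$ and $u\in\V$. On $\Sigma$ we have $\Phi=X_\ast$, so \eqref{kin} is the kinematic condition. Differentiating $\Theta\circ\Phi=X$ in time shows that $\Phi$ is the flow of the field $z$ in \eqref{Dt}. By Section \ref{sec_change}, $(u,\rho,\eta)$ solves \eqref{geometric}. The density bounds in \eqref{main_small} are \eqref{density}.

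Apply Lemma \ref{compose} to $X$ and to $\Theta$. It shows that $\norm{\phi\circ\Phi^{-1}}_s\preceq\norm{\phi}_s$ for $s\le k+1$. Hence $\norm{u}_{L^\infty_TH^k}+\norm{u}_{L^2_TH^{k+1}}\preceq M$. For $q$ we write
\[
q=\Big(\frac{\varrho}{\det F}-\bar\rho(x_3+\xi_3)\Big)\circ\Phi^{-1}+\Big(\bar\rho(x_3+\theta)-\bar\rho-\p_3\bar\rho\,\theta\Big).
\]
The two brackets are admissible functions of $(\varrho-\bar\rho,\xi,\nab\xi)$ and of $\theta$, and they vanish when these arguments do. So $\norm{q}_k\preceq M$. Proposition \ref{time_2} now shows that the data are achieved. It also gives \eqref{main_est}, apart from the two terms that contain $\sigma$.

\smallskip
Step 3 -- The surface tension terms

On $\Sigma$ we have $\cH=h\circ X_\ast^{-1}$. Apply Lemma \ref{compose} to Poisson extensions and take traces. This shows that composition with $X_\ast^{-1}$ has norm $\preceq1$ on $H^{k-3/2}(\Sigma)$ and $H^{k-1/2}(\Sigma)$, and hence on $H^{k-1}(\Sigma)$ by interpolation. So \eqref{fixed_est} gives
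\begin{equation}\label{H_est}
\norm{\sqrt\sigma\cH}_{L^\infty_TH^{k-1}(\Sigma)}+\norm{\sigma\cH}_{L^2_TH^{k-1/2}(\Sigma)}\preceq M .
\end{equation}
Write $\cH=\Delta_\ast\eta+c:\nab_\ast^2\eta$. The coefficient $c$ is the trace of an admissible function of $\nab_\ast\theta$ that vanishes at $0$. Therefore $\norm{c}_{k-3/2}\ls\sqrt\delta$ and $\norm{c}_{k-1/2}\preceq M$. For $i=1,2$,
\[
(\Lambda^2-c:\nab_\ast^2)\,\p_i\eta=-\p_i\cH+\big(\p_i\eta+\p_ic:\nab_\ast^2\eta\big),
\]
and the last bracket is $\preceq M$ in $H^{k-3/2}(\Sigma)$. We decrease the universal constant $\delta$ if necessary. Then \eqref{prod_e} and a Neumann series show that the operator on the left is an isomorphism $H^{s+2}(\Sigma)\to H^s(\Sigma)$ for $s=0$, $k-2$, and $k-3/2$, with universal bounds. The three inverses agree, by uniqueness in $H^2$. Thus, on each of $\Sigma_\pm$,
\[
\norm{\nab_\ast\eta}_{s+2}\preceq\norm{\cH}_{H^{s+1}(\Sigma_\pm)}+M\qquad\text{for }s=k-2\text{ and }s=k-3/2,
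\]
whenever the right side is finite. With \eqref{H_est} we obtain
\[
\norm{\sqrt\sigma\nab_\ast\eta}_{L^\infty_TH^k}+\norm{\sigma\eta}_{L^2_TH^{k+3/2}}\preceq M,
\]
which completes the proof of \eqref{main_est}.

\smallskip
Step 4 -- Uniqueness

Let $(u',q',\eta')$ be a solution on $[0,T]$ with the same data and $\sup\E<\infty$. Section \ref{sec_change} produces its field $z'$, its flow $\Phi'$, and a solution $\xi'$ of \eqref{lagrange}. The norms $\abs{u'}_{4N}$ and $\abs{z'}_{4N-1}$ are bounded in time, and $4N\ge12$. So $z'$, and with it $\Phi'$, is bounded in $C^9(\overline{\Omega_\pm})$. Likewise $(\dt+z'\cdot\nab)^ju'$ is bounded in $C^{10-2j}(\overline{\Omega_\pm})$ for $j\le4$. By \eqref{rules}, $\abs{v'}_8$ is bounded. It follows that $U'=(\xi',H[\xi']|_\Sigma)$ belongs to the space $\Xf$ with $k=6$, as does $U$. We use this space for the rest of the proof.

Let $t_0\ge0$ be the largest time such that $\xi=\xi'$ on $[0,t_0]$, and suppose that $t_0<T$. Then $(\xi,v)=(\xi',v')$ at $t_0$. By \eqref{lagrange} and \eqref{H_def}, also $\dt^j(v,h)=\dt^j(v',h')$ at $t_0$ for $j\le2$. For small $\tau>0$ we have $\norm{\xi'}_4\le\ep$ on $[t_0,t_0+\tau]$, by \eqref{fixed_est}. On this interval $U-U'$ solves \eqref{linear} with zero data and the compatible forcing $\Ff[U]-\Ff[U']$. Theorem \ref{linear_thm} and Lemma \ref{forcing} give
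\[
\norm{U-U'}_\Xf\le\big(\tfrac14+C_0\sqrt\tau\,Q(R)\big)\norm{U-U'}_\Xf
\]
there, with $R$ independent of $\tau$. For small $\tau$ this forces $U=U'$ beyond $t_0$, which is a contradiction. Hence $\xi=\xi'$ on $[0,T]$. Now $X(\Sigma)$ determines $\eta$, and so $\Theta$ and $\Phi=\Theta^{-1}\circ X$. Then $u^\sharp=v$ and \eqref{mass} determine $u$ and $\rho$. The two solutions coincide.
\end{proof}

\appendix

\section{Energy and dissipation functionals}\label{app_energy}

The size of the data is
\[
\EEE=\ns{u_0}_{4N}+\ns{q_0}_{4N}+\ns{\eta_0}_{4N+1/2}+\ns{\sqrt\sigma\nab_\ast\eta_0}_{4N}.
\]
The energy and dissipation of a solution are
\begin{align*}
\E={}&\sum_{j=0}^{2N}\ns{\dt^ju}_{4N-2j}+\ns{q}_{4N}+\ns{\eta}_{4N+1/2}+\ns{\sqrt\sigma\nab_\ast\eta}_{4N}\\
&+\sum_{j=1}^{2N}\Big(\ns{\dt^jq}_{4N-2j+1}+\ns{\dt^j\eta}_{4N-2j+3/2}\Big),\\
\D={}&\sum_{j=0}^{2N}\ns{\dt^ju}_{4N-2j+1}+\ns{\rho J\dt^{2N+1}u}_{\Vd}+\ns{\sigma\eta}_{4N+3/2}\\
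&+\sum_{j=2}^{2N+1}\Big(\ns{\dt^jq}_{4N-2j+2}+\ns{\dt^j\eta}_{4N-2j+5/2}\Big).
\end{align*}
As usual, $\rho J\dt^{m+1}u$ means $\dt(\rho J\dt^mu)-\dt(\rho J)\dt^mu$. In terms of the parabolic norms,
\begin{equation}\label{ED_short}
\begin{split}
\E&=\abs{u}_k^2+\ns{q}_k+\abs{\dt q}_{k-1}^2+\ns{\eta}_{k+1/2}+\abs{\dt\eta}_{k-1/2}^2+\ns{\sqrt\sigma\nab_\ast\eta}_k,\\
\D&=\abs{u}_{k+1}^2+\ns{\rho J\dt^{m+1}u}_{\Vd}+\abs{\dt^2q}_{k-2}^2+\abs{\dt^2\eta}_{k-3/2}^2+\ns{\sigma\eta}_{k+3/2}.
\end{split}
\end{equation}

The estimate in \cite[Theorem 2.1]{JTW} lists some further terms, all of which are controlled by these. Under the supremum they are $\ns{\dt^j\eta}_{4N-2j}$ and, for $j\ge1$, $\sigma\ns{\nab_\ast\dt^j\eta}_{4N-2j}$. Each is $\ls\E$. Under the integral they are $\ns{q}_{4N}$, $\ns{\dt q}_{4N-1}$, $\ns{\dt\eta}_{4N-1/2}$, and weaker norms of the $\dt^j\eta$. Each is $\ls\E+\D$. Since $T\le1$, \eqref{main_est} implies that estimate in full.

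\section{Compatibility conditions}\label{app_ccs}

Start from $(u,q,\eta)|_{t=0}=(u_0,q_0,\eta_0)$. For $j=0,\dots,2N-1$, apply $\dt^j$ formally to the three equations \eqref{evolution}, in the order written, and set $t=0$. This defines the values of $\dt^{j+1}\eta$, $\dt^{j+1}q$, and $\dt^{j+1}u$ at $t=0$ from values already known. Lemma \ref{time_1} shows that the recursion makes sense when $\EEE<\infty$ and \eqref{hyp} holds. A solution \emph{achieves the initial data} if its temporal derivatives of orders $0,\dots,2N$ take these values at $t=0$.

The \emph{compatibility conditions}, which are those of \cite{JTW}, require that these values satisfy
\[
\begin{cases}
\dt^j\big(\jump{P(\rho)I-\bS_\cA u}\cN-\sigma\cH\cN\big)|_{t=0}=0&\text{on }\Sigma\\
\jump{\dt^ju}|_{t=0}=0&\text{on }\Sigma_-\\
\dt^ju|_{t=0}=0&\text{on }\Sigma_b
\end{cases}
\]
for $j=0,\dots,2N-1$.

\section{Poisson extension}\label{app_poisson}

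We use the extension of \cite{JTW}. Let $\abs{\nab_\ast}=(-\Delta_\ast)^{1/2}$, and set
\[
\bar\eta_+=e^{(x_3-\ell)\abs{\nab_\ast}}\eta_+,\qquad
\bar\eta_-=\begin{cases}e^{x_3\abs{\nab_\ast}}\eta_-&\text{for }x_3\le0\\ \sum_{j=0}^na_je^{-\lambda_jx_3\abs{\nab_\ast}}\eta_-&\text{for }x_3>0 .\end{cases}
\]
Here $n>4N$ and $0<\lambda_0<\dots<\lambda_n$ are fixed, and the $a_j$ solve $\sum_ja_j(-\lambda_j)^i=1$ for $0\le i\le n$. Thus $n$ vertical derivatives of $\bar\eta_-$ match at $x_3=0$. Let $\tilde b_1,\tilde b_2$ be smooth functions of $x_3$ whose values at $(-b,0,\ell)$ are $(0,0,1)$ and $(0,1,0)$. Define $\cP\eta=\tilde b_1\bar\eta_++\tilde b_2\bar\eta_-$.

Then $\cP\eta=\eta$ on $\Sigma$ and $\cP\eta=0$ on $\Sigma_b$. By Plancherel's theorem,
\begin{equation}\label{poisson}
\norm{\cP\eta}_s\ls\norm{\eta}_{s-1/2}\qquad\text{for integers }1\le s\le4N+1,
\end{equation}
and $\cP\eta$ then belongs to $H^s$ of the whole slab. Combining \eqref{poisson} with the trace theorem gives, for the same $s$,
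\begin{equation}\label{poisson_par}
\big|\phi|_\Sigma\big|_{s-1/2}\ls\abs{\phi}_s,\qquad\text{and}\qquad\abs{\cP\eta}_s\ls\abs{\eta}_{s-1/2}\ \text{ if $s$ is odd}.
\end{equation}
These bounds also hold when the number of temporal derivatives is restricted.

\section{Estimates of Sobolev norms}

The estimates here are standard, and we include the short proofs. On $\Sigma$ we use the usual product rule
\begin{equation}\label{prod_e}
\norm{\phi\psi}_s\ls\norm{\phi}_p\norm{\psi}_s\qquad\text{for }0\le s\le p,\ p>1 .
\end{equation}

\begin{lem}\label{products}
Let $s$ and $k\ge6$ be integers, and let $\Psi$ be a fixed admissible function. On $\Omega$ we have
\begin{align}
\abs{\phi\psi}_s&\ls\abs{\phi}_{\max\{s,3\}}\abs{\psi}_s&&\text{for }s\ge0,\label{prod_a}\\
\abs{\phi\psi}_s&\ls\norm{\phi}_3\abs{\psi}_s+\abs{\phi}_s\abs{\psi}_{s-2}&&\text{for }s\ge5,\label{prod_b}\\
\norm{\phi\psi}_s&\ls\norm{\phi}_{L^\infty}\norm{\psi}_s+\norm{\phi}_k\norm{\psi}_{s-1}&&\text{for }1\le s<k,\label{prod_d}\\
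\abs{\Psi(x,Y)-\Psi(x,Y')}_s&\le Q(\abs{Y}_s+\abs{Y'}_s)\abs{Y-Y'}_s&&\text{for }s\ge3 .\label{prod_c}
\end{align}
The same estimates hold for the norms $\abs{\cdot}_{s,n}$, for any fixed $n\ge0$.
\end{lem}

\begin{proof}
In the order $\abs{\alpha}$ of a space-time derivative $\p^\alpha$ we count $\dt$ twice. Since $H^2\subset L^\infty$, we have $\norm{\p^\alpha\phi}_{L^\infty}\ls\abs{\phi}_{\abs{\alpha}+2}$. Consider a Leibniz term $\p^\alpha\phi\,\p^\beta\psi$ with $\abs{\alpha}+\abs{\beta}\le s$. We put one factor in $L^\infty$ and the other in $L^2$.

For \eqref{prod_a}, put the first factor in $L^\infty$ if $\abs{\alpha}\le1$. Otherwise $\abs{\beta}\le s-2$, and the second factor goes in $L^\infty$. For \eqref{prod_b}, the terms with $\abs{\alpha}\le1$ give the first product. If $2\le\abs{\alpha}\le s-2$, put the first factor in $L^\infty$. In the remaining terms $\abs{\beta}\le1\le s-4$, and the second factor goes in $L^\infty$. For \eqref{prod_d}, argue in the same way with the cases $\alpha=0$, $1\le\abs{\alpha}\le k-2$, and $\abs{\alpha}=s=k-1$.

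A derivative of $\Psi(x,Y)$ of order at most $s$ is a sum of terms of the form $(\p\Psi)(x,Y)\prod_i\p^{\alpha_i}Y$, where $\p\Psi$ is some derivative of $\Psi$ and $\sum_i\abs{\alpha_i}\le s$. For $s\ge3$, at most one $\alpha_i$ has order above $s-2$, and all other factors lie in $L^\infty$. Hence $\abs{\Psi(x,Y)}_s\le Q(\abs{Y}_s)$. To get \eqref{prod_c}, apply this bound to $\nab_Y\Psi$ along the segment from $Y'$ to $Y$, and use \eqref{prod_a}. No step increases the number of temporal derivatives.
\end{proof}

\begin{lem}\label{interp}
Let $s\ge1$ be an integer, $\phi\in L^2_TH^{s+1}(\Omega)$, and $\dt\phi\in L^2_TH^{s-1}(\Omega)$. Then $\phi\in C([0,T];H^s)$ and
\[
\norm{\phi}_{L^\infty_TH^s}\ls\norm{\phi(0)}_s+\norm{\phi}_{L^2_TH^{s+1}}+\norm{\dt\phi}_{L^2_TH^{s-1}} .
\]
\end{lem}

\begin{proof}
Extend $\phi$ from $\Omega_\pm$ to $\mathrm{T}^2\times\mathbb{R}$ by one operator that is bounded on $H^{s-1}$, $H^s$, and $H^{s+1}$. After a frequency cutoff we have $\frac{d}{dt}\ns{\phi}_s\ls\norm{\phi}_{s+1}\norm{\dt\phi}_{s-1}$. Integrate this and remove the cutoff.
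\end{proof}

\begin{lem}\label{compose}
Let $Z=x+\zeta$, where $\zeta\in H^{k+1}(\Omega;\mathbb{R}^3)$ and $\abs{\nab\zeta}\le1/4$. For integers $0\le s\le k+1$, the map $\phi\mapsto\phi\circ Z$ is an isomorphism from $H^s(Z(\Omega_\pm))$ onto $H^s(\Omega_\pm)$. It and its inverse have norm at most $Q(\norm{\zeta}_{k+1})$.
\end{lem}

\begin{proof}
The map $Z$ is a bi-Lipschitz $C^1$ diffeomorphism of $\Omega_\pm$ onto its image, which settles $s=0$. We have $\nab(\phi\circ Z)=(\nab Z)^T(\nab\phi\circ Z)$. By Lemma \ref{products}, multiplication by $\nab Z$ or its inverse has norm at most $Q(\norm{\zeta}_{k+1})$ on $H^{s-1}(\Omega_\pm)$ for $1\le s\le k+1$. Both bounds follow by induction on $s$.
\end{proof}

\section{Korn's inequality}\label{app_korn}

Since $\mu'$ may vanish, we need Korn's inequality for $\mathbb{D}^0w=\nab w+\nab w^T-\frac23(\diverge w)I$. On a bounded Lipschitz domain in $\mathbb{R}^3$,
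\begin{equation}\label{dain}
\norm{w}_{H^1}\le C\big(\norm{w}_{L^2}+\norm{\mathbb{D}^0w}_{L^2}\big)\qquad\text{for all }w\in H^1 .
\end{equation}
The solutions of $\mathbb{D}^0w=0$ are the conformal Killing fields, which are polynomials of degree at most two. For both facts see Dain \cite[Theorem 1.1 and the remarks after it]{Dain}.

\begin{prop}\label{korn}
For $w\in\V$ we have $\ns{w}_1\ls\ipp{w}{w}$.
\end{prop}

\begin{proof}
We have $\ipp{w}{w}=\int_\Omega\frac\mu2\,\mathbb{D}^0w:\mathbb{D}^0w+\mu'(\diverge w)^2$. Elements of $\V$ lie in $H^1$ of a period cell of the whole slab, where \eqref{dain} applies. By Rellich's theorem and the usual contradiction argument, it suffices to show that $\mathbb{D}^0$ is injective on $\V$. A horizontally periodic polynomial depends only on $x_3$. For such a field, $\mathbb{D}^0w=0$ means $\p_3w=0$, and the condition on $\Sigma_b$ then gives $w=0$.
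\end{proof}

\section{Data extension}

We use the familiar construction with frequency-dependent cutoffs in time, as in \cite[Lemma A.5]{GT} and \cite{JTW}. The only change is a time scale adapted to $\sigma$ for $h^{(0)}$.

\begin{lem}\label{extension}
For any data with $\If<\infty$ there is $U^0\in\Xf$ that achieves them, with $\norm{U^0}_\Xf\ls\If$.
\end{lem}

\begin{proof}
Fix $\chi\in C_c^\infty(\mathbb{R})$ equal to $1$ near $0$. For each layer separately, extend $v^{(j)}$ boundedly to $\mathrm{T}^2\times\mathbb{R}$. Define
\[
v=\sum_{j=0}^{m-1}\frac{t^j}{j!}\chi\big(t(1-\Delta)\big)v^{(j)},\qquad h=\chi(t\sigma\Lambda)h^{(0)}+\sum_{j=1}^{m-1}\frac{t^j}{j!}\chi(t\Lambda^2)h^{(j)},
\]
and $\xi=\xi^{(0)}+\int_0^tv$. Then $U^0=(\xi,h)$ achieves the data.

For $a>0$, the function $\dt^i(t^j\chi(at))$ has norm $Ca^{i-j}$ in $L^\infty(0,\infty)$ and $Ca^{i-j-1/2}$ in $L^2(0,\infty)$. Let $0\le i\le m$. By Plancherel's theorem, $\dt^iv$ is bounded by $C\If$ in $L^\infty_TH^{k-2i}\cap L^2_TH^{k-2i+1}$. In the same way, $\dt^i$ of the sum in $h$ is bounded by $C\If$ in $L^\infty_TH^{k-2i-1/2}\cap L^2_TH^{k-2i+1/2}$.

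The remaining term $\phi=\chi(t\sigma\Lambda)h^{(0)}$ is constant in time where $\sigma=0$. In all cases $\norm{\sqrt\sigma\phi}_{k-1}\ls\norm{\sqrt\sigma h^{(0)}}_{k-1}$, and
\[
\norm{\sigma\phi}_{L^2_TH^{k-1/2}}+\sum_{i=1}^m\norm{\dt^i\phi}_{L^2_TH^{k-2i+1/2}}\ls\sum_{i=1}^m\norm{\sigma^{i-1/2}h^{(0)}}_{k-i}\ls\norm{\sqrt\sigma h^{(0)}}_{k-1}.
\]
The bounds for $\norm{\xi}_{k+1}$ and $\abs{h}_{k-3/2}$ follow by integration in time.
\end{proof}

\end{document}
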